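# Collective Exchange Instability of Finite Temperature Binary Bose Gases

Claude

*Autonomous unpublished manuscript*

Kinetic models of Bose mixtures eliminate the coherence between the two thermal clouds and treat exchange as a collision, of second order in the scattering length. We retain this coherence to all orders within Hartree–Fock theory and show that a temperature difference can make it grow at a rate of *first* order. For equal masses, weak coupling and at most one condensate, we find the necessary and sufficient condition, which always holds when only the colder component is condensed. Two miscible condensates are destabilized by a small temperature difference of either sign between their thermal branches. For unequal masses we obtain a stability bound and an exact threshold. An exact nonlinear solution transfers three quarters of the energy difference between equally dense gases without collisions.

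***Introduction.*** Degenerate Bose mixtures are commonly prepared by sympathetic cooling, whether the components are hyperfine states [1], different elements [2] or isotopes [3]. The accompanying heat flow is usually computed from Boltzmann equations for two distribution functions [4,5].

Edmonds, Lee and Proukakis [6,7] extended this description to two partly condensed gases, building on the Zaremba–Nikuni–Griffin scheme [8]. They eliminated the off-diagonal average $\langle\hat\delta_b^\dagger\hat\delta_a\rangle$ perturbatively, on the grounds that no external field couples the species. This gave a condensate-exchange collision integral $\mathbb C_{12}$, which had the largest equilibrium rate. Its dynamical role was left open [9].

The off-diagonal average is retained in theories of spin waves [10–12], where instabilities driven by spin gradients [13] or spin-changing interactions [14] are known. The closest precedents for our results come from other fields. Incoherent optical waves can develop mutual phase correlations that cause fast, reversible energy exchange [15,16]. Neutrino gases have a fast flavor instability exactly when their angular distributions cross [17,18], and unstable modes continue into solitons [19] of the kind known in BCS theory [20]. We borrow the crossing argument and the form of the soliton from these works.

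Here we determine when the diagonal description of a two-temperature Bose mixture fails. We treat (i) mixtures with at most one condensate, (ii) two condensates, where no crossing is needed, (iii) unequal masses, and (iv) the resulting heat transfer. To our knowledge, this instability has not previously been identified in sympathetic cooling.

***Coupled Kinetic Theory.*** We set $\hbar=k_B=1$, $\int_{\mathbf p}=\int d\mathbf p/(2\pi)^3$ and $g_{jk}=2\pi a_{jk}/m_{jk}$, with $m_{jk}$ the reduced mass. We abbreviate
$$g=g_{ab},\qquad \kappa=g_{aa}+g_{bb}-2g,\qquad \mathcal M^{-1}=m_a^{-1}-m_b^{-1}.$$
Write $\hat\Psi_j=\phi_j+\hat\delta_j$ and $\rho_{jk}(\mathbf r,\mathbf r')=\langle\hat\delta_k^\dagger(\mathbf r')\hat\delta_j(\mathbf r)\rangle$. As in Ref. [6], we discard anomalous pair averages. We also omit the triplet averages, which generate ordinary collisions, but keep the whole matrix $\rho$. The result is the time-dependent Hartree–Fock system [11,12]
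$$i\partial_t\rho=[H,\rho],\qquad H=\begin{pmatrix}-\frac{\nabla^2}{2m_a}+U_a&\Delta\\ \Delta^*&-\frac{\nabla^2}{2m_b}+U_b\end{pmatrix},\tag{1}$$
$$i\partial_t\phi_j=\sum_kH_{jk}\phi_k-(g_{jj}n_{c,j}+g\,n_{c,\bar\jmath})\phi_j .\tag{2}$$
Here $\bar\jmath$ is the other species, $n_{c,j}=|\phi_j|^2$, and $n_j$ is the total density of species $j$. The mean fields are $U_j=V_j+2g_{jj}n_j+gn_{\bar\jmath}$ and $\Delta=g[\phi_a\phi_b^*+\rho_{ab}(\mathbf r,\mathbf r)]$. We take $V_j=0$ and return to traps below.

Suppose $\Delta=\Delta(t)e^{i\mathbf q\cdot\mathbf r}$. It then couples $b$ atoms of momentum $\mathbf p$ only to $a$ atoms of momentum $\mathbf p+\mathbf q$, and the densities stay uniform. Let $\sigma_{\mathbf p}$ be the coherence of this pair of modes, and define
$$w_{\mathbf p}=f_b(\mathbf p)-f_a(\mathbf p+\mathbf q),\qquad x_{\mathbf p}=\frac{(\mathbf p+\mathbf q)^2}{2m_a}-\frac{p^2}{2m_b}+U_a-U_b .$$
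Condensates $\phi_a\propto e^{i\mathbf q\cdot\mathbf r}$ and $\phi_b\propto 1$ form one more pair. Its coherence $\sigma_c$ is the amplitude of $\phi_a\phi_b^*$, and
$$w_c=n_{c,b}-n_{c,a},\qquad x_c=x_{\mathbf p=0}+(g_{bb}-g)n_c-\kappa n_{c,a},$$
where $n_c=n_{c,a}+n_{c,b}$. With $\sum_lX_l\equiv X_c+\int_{\mathbf p}X_{\mathbf p}$, Eqs. (1) and (2) reduce exactly to
$$i\dot\sigma_l=x_l\sigma_l+\Delta w_l,\qquad \dot w_l=4\,{\rm Im}(\Delta^*\sigma_l),\qquad \Delta=g\sum_l\sigma_l .\tag{3}$$
These equations conserve $n_a$, $n_b$ and $n_c$, so each $x_{\mathbf p}$ is constant.

If at most one species is condensed, every uniform diagonal state is stationary. Off-diagonal perturbations of different $\mathbf q$ decouple at linear order. Those proportional to $e^{-i\Omega t}$, with $\Omega=E+i\gamma$, obey
$$D(\Omega,\mathbf q)=1-g\Big[\frac{w_c}{\Omega-x_c}+\chi(\Omega)\Big]=0,\qquad \chi(\Omega)=\int_{\mathbf p}\frac{w_{\mathbf p}}{\Omega-x_{\mathbf p}} .\tag{4}$$

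Equation (4) contains the exchange term of Ref. [6]. For condensed $b$ it reads $\Omega=x_c+gn_c/(1-g\chi)$. Moreover, $x_c+gn_c$ is the difference $\varepsilon_c^a-\varepsilon_c^b$ of the condensate energies. Expanding in $g\chi$, we find that a small $a$ condensate evolves as
$$\dot n_{c,a}=2\pi g^2n_{c,a}n_{c,b}\int_{\mathbf p}[f_a(\mathbf p+\mathbf q)-f_b(\mathbf p)]\,\delta(\varepsilon_c^a-\varepsilon_c^b-x_{\mathbf p}),\tag{5}$$
which is the $\mathbb C_{12}$ rate. For equal masses, however, $\chi$ scales as $1/q$. The expansion therefore fails at long wavelengths however small $g$ is.

***Analytical Results.*** To isolate this regime we rescale $g_{jk}$, $q$ and $\Omega$ by a common factor $\eta$, and let $\eta\to0$ at fixed temperatures and densities. Physically, $\eta\sim gn/T$, and collision rates of typical thermal atoms are $O(\eta^2)$.

For ${\rm Im}\,\Omega>0$ all denominators are bounded away from zero, and the distributions converge in $L^1$. The dispersion functions therefore converge locally uniformly. By Hurwitz's theorem, a root of the limiting function with $\gamma>0$ gives a true growth rate $\eta[\gamma+o(1)]$. We then call the state *unstable at first order*.

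**(i) At most one condensate.** Let $m_a=m_b=m$. Take Bose distributions with temperatures $T_b<T_a$ and fugacities $z_j$, where $z_j\to1$ for a condensed species. Measuring $\Omega$ from $U_a-U_b$, Eq. (4) tends to
$$\frac1g=\frac{w_c}{\Omega-x_c}+\int\frac{G(v)\,dv}{\Omega-qv}.\tag{6}$$
Here $G=G_b-G_a$, and $G_j$ is the distribution of the velocity along $\mathbf q$:
$$G_j(v)=-\frac{m^2T_j}{4\pi^2}\ln\big(1-z_je^{-\epsilon/T_j}\big),\qquad \epsilon=\tfrac12mv^2 .\tag{7}$$

*For any $g\ne0$ and any intraspecies couplings, the mixture is unstable at first order if and only if*
$$T_b\ln\frac1{1-z_b}>T_a\ln\frac1{1-z_a}.\tag{8}$$
*Otherwise all growth rates in Eq. (4) are $o(\eta)$.*

Condition (8) always holds if the coolant $b$ is condensed, and never if $a$ is. For classical gases it reduces to $n_b/\sqrt{T_b}>n_a/\sqrt{T_a}$.

To prove this, note that $f_b-f_a$ is positive below some energy $\epsilon_1$, which may be negative, and is negative above it. Since $dG/d\epsilon\propto-(f_b-f_a)$ and $G(\infty)=0$, there are two cases. If $G(0)>0$, which is condition (8), then $G$ changes from positive to negative at a single speed $v_0>0$. Otherwise $G\le0$ everywhere.

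In the second case $w_c\le0$ as well. The imaginary part of Eq. (6) is then a sum of terms of one sign, so there is no non-real root. Suppose that roots of Eq. (4) nevertheless kept a rescaled $\gamma$ bounded away from zero as $\eta\to0$. If the rescaled $q$ stayed bounded, a subsequence would converge to a non-real root of Eq. (6). If it diverged, $|\Omega-x_{\mathbf p}|$ would remain bounded only in a slab of vanishing width. Then $\chi\to0$, and the remaining equation has no non-real root. Both alternatives are excluded.

In the first case $w_c=n_c\ge0$. Put $u=\Omega/q$ and write Eq. (6) as
$$\frac1g=\frac{n_c}{\Omega-x_c}+\frac{L(u)}{\Omega},\qquad L(u)=\int\frac{u^2G(v)}{u^2-v^2}\,dv ,$$
using the evenness of $G$. The value $L(v_0)$ is real and positive, because $G$ and $v_0^2-v^2$ have the same sign.

For $L=L(v_0)$, the right-hand side decreases strictly between its poles and takes every nonzero real value. There is thus a simple real root $\Omega\ne0$. It continues to a real-analytic function $\Omega(L)$ with nonzero derivative.

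Now define $q(u)=\Omega(L(u))/u$. On the real axis ${\rm Im}\,L(v+i0)=-\pi vG(v)$ changes sign at $v_0$, and hence so does ${\rm Im}\,q$. On a small upper semicircle around $v_0$, there must be a point where $q$ is real and nonzero. There $\Omega=qu$ is a non-real root. Roots occur in conjugate pairs, so one of them grows. This completes the proof.

As an example, consider a dilute classical gas with normalized Maxwellian $M(v)$, immersed in a much colder and denser normal coolant. Then $G\simeq n_b\delta(v)-n_aM(v)$. To first order in $n_a$, Eq. (6) gives $\gamma=\pi|g|n_a|u|M(u)$ at $u=gn_b/q$. The largest rate is $\sqrt{\pi/2e}\,|g|n_a$.

**(ii) Two condensates.** Now $\Delta\neq0$ from the outset, and a diagonal two-temperature state is not even stationary. Indeed, Eq. (3) gives $\delta f_a=w_{\mathbf p}|\Delta|^2t^2+\dots$ at every momentum.

For equal masses, we consider instead stationary clouds that are diagonal in the upper and lower eigenvectors of $H$. These branches reduce to the two species when $|\Delta|\ll|g_{aa}n_{c,a}-g_{bb}n_{c,b}|$. We give them Bose distributions at temperatures $T_+$ and $T_-$, with fugacities tending to one.

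*Let the mixture be miscible, $0<g^2<g_{aa}g_{bb}$ with $g_{jj}>0$, and let both condensate densities be nonzero. Then every sufficiently small difference $T_+-T_-\neq0$, of either sign, makes it unstable at first order.*

Let $\mathbf s_{\mathbf v}$ and $\mathbf s_c$ be the Bloch vectors of the cloud and the condensate, with $z$ components equal to the $a$ population minus the $b$ population. Let $\mathbf S$ be their total. In the limit, the forces on thermal atoms and the kinetic energy of the condensate drop out. The total thermal and condensate densities are frozen, and Eqs. (1) and (2) become
$$\begin{aligned}(\partial_t+\mathbf v\cdot\nabla)\mathbf s_{\mathbf v}&=\mathbf B\times\mathbf s_{\mathbf v},&\mathbf B&=g\mathbf S+(\kappa S_z+h)\hat{\mathbf z},\\ \partial_t\mathbf s_c&=\mathbf B_c\times\mathbf s_c,&\mathbf B_c&=\mathbf B-(\tfrac12\kappa s_{c,z}+h_c)\hat{\mathbf z}.\end{aligned}\tag{9}$$
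Here $h_c=(g_{aa}-g_{bb})n_c/2$. The constant $h$ is fixed by working in the frame that rotates with the relative phase of the condensates.

In the stationary state, the cloud spin integrated over transverse velocities is $G(v)\hat{\mathbf e}$, with $G=G_+-G_-$ given by Eq. (7). Also $\mathbf B=B\hat{\mathbf e}$, $\mathbf s_c=n_c\hat{\mathbf e}_c$ and $\mathbf B_c=B_c\hat{\mathbf e}_c$. The unit vectors lie in the $xz$ plane at polar angles $\theta$ and $\theta_c$. Define $N=\int G\,dv$ and $\Pi=\int v^2G\,dv$. Both $G$ and $\Pi$ have the sign of $T_+-T_-$, so there is no crossing. Stationarity requires
$$\begin{aligned}&B\sin\theta=B_c\sin\theta_c=g(N\sin\theta+n_c\sin\theta_c),\\ &B\cos\theta=(B_c+\tfrac12\kappa n_c)\cos\theta_c+h_c .\end{aligned}\tag{10}$$
At $N=0$ these give $B_c=gn_c$ and
$$B=\big[(g_{aa}n_{c,a}-g_{bb}n_{c,b})^2+4g^2n_{c,a}n_{c,b}\big]^{1/2}>0 .$$
The implicit function theorem continues this solution to small $N$.

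Write the spin perturbation as $s_y\hat{\mathbf y}-is_\parallel\,\hat{\mathbf e}\times\hat{\mathbf y}$. Decompose the transverse field perturbation $\mathbf b$ in the same way, and use $\hat{\mathbf e}_c$ for the condensate. With $\nu=\Omega-qv$, linearization gives
$$\begin{aligned}(B\pm\nu)(s_y\pm s_\parallel)&=G\,(b_y\pm b_\parallel),\\ (B_c\pm\Omega)(s_{c,y}\pm s_{c,\parallel})&=n_c(b_{c,y}\pm b_{c,\parallel}).\end{aligned}\tag{11}$$
Integrating the first line over $v$ yields the total cloud perturbation,
$$\tilde S_y=\alpha b_y-\beta b_\parallel,\qquad \tilde S_\parallel=\alpha b_\parallel-\beta b_y,\qquad \alpha\mp\beta=\int\frac{G\,dv}{B\pm\nu}.\tag{12}$$
By Eq. (9), $b_y=b_{c,y}=g(\tilde S_y+s_{c,y})$. The fields $b_\parallel$ and $b_{c,\parallel}$ are real linear combinations of $\tilde S_\parallel$ and $s_{c,\parallel}$.

We thus have four linear equations, whose determinant $\mathcal D(\alpha,\beta,\Omega)$ is a real polynomial. Only $\beta$ and $\Omega$ couple the $y$ and $\parallel$ variables, so $\mathcal D$ is unchanged when both change sign. At $\beta=\Omega=0$, the $y$ block has determinant proportional to $1-g(\alpha+n_c/B_c)$. By Eq. (10), this vanishes at $\alpha=N/B$.

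For $\Omega=uq$, with $u$ bounded in the closed upper half plane, the moment expansion gives
$$\alpha=\frac NB+\frac{N\Omega^2+\Pi q^2}{B^3}+O(q^4),\qquad \beta=\frac{N\Omega}{B^2}+O(q^3).$$
It holds up to the real axis because the resonances lie in the smooth Gaussian tail of $G$. Consequently
$$\frac{\mathcal D}{d\,q^2}=u^2-u_0^2+O(q^2),\qquad u_0^2=\frac{\mathcal K\,\Pi}{B^3}.\tag{13}$$
Here $d$ is the coefficient of $\Omega^2$ at $q=0$, and $-d\mathcal K=\partial_\alpha\mathcal D$ at $(N/B,0,0)$. Both depend continuously on $N$.

To evaluate them at $N=0$, set $\beta=0$ and keep the leading terms in $\alpha$. The condensate equations become
$$\Omega s_{c,\parallel}=g^2n_c\alpha\,s_{c,y},\qquad \Omega s_{c,y}=\tfrac12\kappa n_c\sin^2\!\theta_c\,s_{c,\parallel}.$$
Hence $d\neq0$ and $\mathcal K=2\kappa g^2n_{c,a}n_{c,b}$. Miscibility implies $\kappa>0$, so $\mathcal K>0$ for small $N$.

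If $T_->T_+$, then $u_0^2<0$. Equation (13) has a root near $i|u_0|$, and long waves grow at the rate
$$\gamma\simeq q\big[\,2\kappa g^2n_{c,a}n_{c,b}\,|\Pi|/B^3\big]^{1/2}.$$
The hotter lower branch has made the stiffness of the relative phase negative.

If $T_+>T_-$, then $u_0$ is real and we take it positive. For real $u$ near $u_0$ and $q>0$,
$$\begin{aligned}{\rm Im}\,\alpha&=\frac{\pi}{2q}\big[G(B/q-u)-G(B/q+u)\big],\\ {\rm Im}\,\beta&=\frac{\pi}{2q}\big[G(B/q-u)+G(B/q+u)\big].\end{aligned}\tag{14}$$
The second terms are exponentially smaller than the first. Since $\partial_\beta\mathcal D=O(q)$ by the symmetry above,
$${\rm Im}(\mathcal D/d)=-\mathcal K\,{\rm Im}\,\alpha\,[1+o(1)]<0 .$$

Now follow the boundary of a small upper half disc centered on $u_0$. Along the diameter, $\mathcal D/d$ passes below the origin and its argument increases by approximately $\pi$. Along the arc, Eq. (13) gives a further increase of approximately $\pi$. The half disc therefore contains a root, and this root grows. The mechanism is inverse Landau damping by the population inversion between the branches. Its rate is first order in $\eta$, although the coefficient is exponentially small at small $q$. This proves the statement for both signs.

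**(iii) Unequal masses.** A mass difference adds $p^2/2\mathcal M$ to $x_{\mathbf p}$. By Hurwitz's theorem, the instability in (i) persists when $|m_a-m_b|/m$ is at most a sufficiently small multiple of $\eta$. For normal gases, two results at finite coupling show that this is the correct scale.

First, *Eq. (4) has no growing root at any $\mathbf q$ if*
$$2.63\,\frac{m_a+m_b}{|m_a-m_b|}\sum_j\frac{|a_{ab}|}{\lambda_j}\,{\rm Li}_{1/2}(z_j)<1,\tag{15}$$
*where $\lambda_j=\sqrt{2\pi/m_jT_j}$.*

To see this, write $\chi=-i\int_0^\infty dt\,e^{i\Omega t}\int_{\mathbf p}w_{\mathbf p}e^{-ix_{\mathbf p}t}$ and expand $f_j=\sum_{\ell\geq1} z_j^\ell e^{-\ell p^2/2m_jT_j}$. Uniformly in $\mathbf q$, each Gaussian momentum integral has modulus at most
$$z_j^\ell\,\ell^{-3/2}\lambda_j^{-3}\big[1+(m_jT_jt/\ell\mathcal M)^2\big]^{-3/4}.$$
Since $\int_0^\infty(1+s^2)^{-3/4}ds=\sqrt\pi\,\Gamma(\tfrac14)/2\Gamma(\tfrac34)<2.63$, the left side of (15) bounds $|g\chi|$.

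The mass factor in (15) is 2.8 for $^{87}$Rb–$^{41}$K and 86 for $^{87}$Rb–$^{85}$Rb. For $|a_{ab}|/\lambda\sim10^{-2}$, the bound protects the former mixture except close to condensation. It protects the latter only at small fugacity.

Second, let $g>0$, $m_a<m_b$, $m_aT_a>m_bT_b$ and $n_b\ge n_a$, as for $^{85}$Rb cooled by $^{87}$Rb. Then $f_b-f_a$ changes from positive to negative at a single momentum $p_1$. *The mode $\mathbf q=0$ grows if and only if*
$$2g\mathcal M\int_{\mathbf p}\frac{f_b(p)-f_a(p)}{p_1^2-p^2}>1 .\tag{16}$$

This follows from Penrose's method [21]. For real $x\le x_{\mathbf p=0}$, the positive weight $1/(x_{\mathbf p}-x)$ decreases with $p$. Together with $\int_{\mathbf p}w_{\mathbf p}\ge0$, this gives $\chi(x)<0$. Above that point, ${\rm Im}\,\chi(x+i0)$ is negative up to $x_{p_1}$ and positive beyond. The boundary curve of $\chi$ thus crosses the positive real axis once, at $\chi(x_{p_1})$. It encircles $1/g$ exactly when (16) holds.

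For classical gases of equal density $n$ and similar $m_jT_j$, condition (16) becomes
$$\frac{m_a+m_b}{m_b-m_a}\,a_{ab}\lambda^2n\,\frac{m_aT_a-m_bT_b}{mT}>1 .$$

**(iv) Heat transfer.** Suppose there is no condensate, or one condensate and $\kappa=0$. Then all $x_l$ are constant. For any masses, each growing root of Eq. (4) extends to an exact solution of Eq. (3):
$$\begin{aligned}\Delta&=\gamma e^{-iEt}\,{\rm sech}\,\gamma t,&\sigma_l&=w_l^0\,\Delta\,\frac{E-x_l+i\gamma\tanh\gamma t}{|\Omega-x_l|^2},\\ w_l&=w_l^0(1-2P_l),&P_l&=\frac{\gamma^2\,{\rm sech}^2\gamma t}{|\Omega-x_l|^2}.\end{aligned}\tag{17}$$
Here $w_l^0$ refers to the diagonal state at $t=-\infty$. The two differential equations follow by substitution, using $\tanh^2+{\rm sech}^2=1$. Self-consistency requires
$$g\sum_l\frac{w_l^0(E-x_l)}{|\Omega-x_l|^2}=1,\qquad \sum_l\frac{w_l^0}{|\Omega-x_l|^2}=0,$$
which are the real and imaginary parts of Eq. (4).

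The quantity $P_l\le1$ is the fraction by which the two populations of pair $l$ have been swapped. In particular, a condensed coolant generates a second condensate of density $n_cP_c(t)$.

In the limit of (i), the coolant gains the kinetic energy density $Q=-\int_{\mathbf p}\epsilon_pw^0_{\mathbf p}P_{\mathbf p}$, where $\epsilon_p=p^2/2m$. Using $\sum_lw_l^0P_l=0$, we find
$$Q=\int_{\mathbf p}(\epsilon_1-\epsilon_p)\,w^0_{\mathbf p}P_{\mathbf p}+\epsilon_1n_cP_c>0 .$$
Heat flows from hot to cold, and its peak value does not vanish as $\eta\to0$.

For normal gases of equal density the peak can be evaluated. Now $\int G\,dv=0$, so at small $q$ Eq. (6) gives $\Omega^3\simeq gq^2\int v^2G\,dv$. The growing root has argument $\pi/3$ or $2\pi/3$, and $|\Omega|\gg|qv|$. Hence $P_{\mathbf p}(0)\to3/4$ for every $\mathbf p$, and by dominated convergence
$$Q(0)\to\tfrac34(\mathcal E_a-\mathcal E_b),\tag{18}$$
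where $\mathcal E_j$ are the initial kinetic energy densities. Equilibration would require only one half of the difference. The overshoot occurs at any degeneracy and for any temperature difference.

No mean coherence is needed to start the process. Equation (3), linearized about a normal state, also holds in the random phase approximation for the operators $\hat\sigma_{\mathbf p}=\hat b_{\mathbf p}^\dagger\hat a_{\mathbf p+\mathbf q}$. In a volume $V$, the operator
$$\hat A=\frac gV\sum_{\mathbf p}\frac{\hat\sigma_{\mathbf p}}{\Omega-x_{\mathbf p}}$$
satisfies $i\partial_t\hat A=\Omega\hat A$, and on the growing mode $A=\Delta\,\partial_\Omega D$. For a simple root, Wick's theorem gives the growing part
$$\langle|\Delta_{\mathbf q}|^2\rangle\simeq\frac{g^2e^{2\gamma t}}{V|\partial_\Omega D|^2}\int_{\mathbf p}\frac{f_a(\mathbf p+\mathbf q)[1+f_b(\mathbf p)]}{|\Omega-x_{\mathbf p}|^2}.\tag{19}$$
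This scales as $\eta^2e^{2\gamma t}/V$, and there are of order $V\eta^3$ unstable modes. We therefore estimate that $|\Delta|$ reaches $\gamma$ at $t_*\simeq(3/2\gamma)\ln(1/\eta)$. At weak coupling this is far shorter than the collision time, which is of order $\eta^{-2}$.

In practice, $t_*$ must be shorter than all collision times. In a trap of frequency $\omega$, the uniform results should apply locally if also $\omega t_*\ll1$ and $V_a-V_b$ varies by no more than about $gn$ across the cloud. For classical gases, the ratio of $|g|n$ to the interspecies collision rate is $\lambda/(4\sqrt2|a_{ab}|)$. This is about 14 for $^{87}$Rb at 200 nK, and ten times larger for a scattering length of $10a_0$. Since $\gamma$ is only a fraction of $|g|n$, weakly scattering hyperfine mixtures with a large temperature difference are the best candidates.

***Conclusions.*** The absence of an external coupling does not by itself justify eliminating the coherence between the components of a Bose mixture. For equal or nearly equal masses, exchange is a collective process of first order in the interaction, and the rate $\mathbb C_{12}$ is the lowest term in its expansion. We have given the exact weak-coupling condition for instability with at most one condensate, and shown that two miscible condensates are unstable without any crossing. The bound (15) identifies normal mixtures in which the diagonal state remains stable.

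These results concern the uniform Hartree–Fock equations; the onset time and the extension to traps are estimates. The solution (17) involves one wavevector and eventually returns its heat, and such solitons are themselves fragile [19]. We have not determined how much heat is transferred permanently when many modes grow together. Dynamical studies of sympathetic cooling in this regime will need the full matrix $\rho$ to answer that question.
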